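\documentclass{amsart}
\usepackage{amssymb}

\def\Escr{\mathcal{E}}
\def\Fscr{\mathcal{F}}
\def\Hscr{\mathcal{H}}
\def\Lscr{\mathcal{L}}
\def\Oscr{\mathcal{O}}
\def\Tscr{\mathcal{T}}
\def\Vscr{\mathcal{V}}
\def\Xscr{\mathcal{X}}
\def\quot{/\!\!/}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}
\def\uRHom{\operatorname{R\mathcal{H}\mathit{om}}}
\def\gldim{\operatorname{gl\,dim}}
\def\tr{\operatorname{tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Tilting bundles on some abelian quotient stacks]{A short construction of tilting bundles on some abelian quotient stacks}
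\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v{S}penko and Van den Bergh showed that a Deligne--Mumford GIT quotient stack of a smooth affine variety by an abelian reductive group has a tilting bundle if its fibers over the affine quotient have dimension at most one. We give a short direct proof, which uses neither \'etale slices nor rational singularities. We also rederive their criterion for a toric singularity to have a non-commutative crepant resolution.
\end{abstract}

\maketitle

\section{Introduction}
This note contains a short proof of a theorem of \v{S}penko and Van den Bergh \cite{SVdB1} on tilting bundles. Their motivation was the following notion. We work over an algebraically closed field $k$ of characteristic zero.

\begin{definition}[\cite{VdB2}]
Let $T\neq 0$ be a finitely generated reflexive module over a normal Gorenstein domain $R$. The algebra $\End_R(T)$ is called a \emph{non-commutative crepant resolution} (NCCR) of $R$ if it is a maximal Cohen--Macaulay $R$-module and its global dimension is finite.
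\end{definition}

The theorem leads to the criterion below, whose terminology is recalled in \S\ref{sec:notation}.

\begin{proposition}[{\cite[Proposition 1.2]{SVdB1}}; see \S\ref{sec:comb}]\label{prop:main}
Let $G$ be an abelian reductive group and $W$ a generic unimodular $G$-representation. If the nullcone of $W^\vee$ has dimension at most $\dim G+1$, then $\Sym(W)^G$ has an NCCR.
\end{proposition}

This applies to all three-dimensional Gorenstein toric singularities \cite[Corollary 6.2]{SVdB1}, for which NCCRs were first obtained by Broomhead \cite{Broomhead}. For other constructions of NCCRs of toric singularities see \cite{SVdB2,MS,HN}.

\medskip

The theorem itself (Theorem \ref{th:main}) provides a tilting bundle on a quotient stack $\Xscr=X^{ss,\chi}/G$. Its counterpart for schemes is due to Van den Bergh \cite{VdB1}, and in that setting the set of all tilting bundles has recently been studied by Tomonaga \cite{Tomonaga}. For stacks the only proof we know is the one in \cite[\S5]{SVdB1}. It passes through five lemmas and rests on four outside results. Luna's slice theorem, combined with an \'etale gluing argument, gives a local generator. A lemma from \cite{VdB1} turns this into a global generator. Boutot's theorem \cite{Boutot}, which depends on resolution of singularities, gives $H^1(\Xscr,\Oscr)=0$. Finally the tilting bundle is obtained by adapting a lemma of Hille and Perling \cite{HP}.

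Our proof occupies \S\ref{sec:proof} and invokes none of these results. Besides the textbook facts listed in \S\ref{sec:notation}, it consists of three observations.
\begin{itemize}
\item A class in $H^1(\Xscr,\Oscr)$ extends, as a trace, to the affine variety $X$. So it is zero.
\item The degrees occurring in a non-zero graded module on an affine chart of $X^{ss,\chi}$ contain a coset of a fixed subgroup of finite index. This gives a global generator $\Vscr$ directly.
\item It is enough to enlarge $\Vscr$ to a single bundle $\Escr$ satisfying a one-sided vanishing condition. Right exactness of $H^1$ then makes $\Escr\oplus\Escr/\Vscr$ a tilting bundle.
\end{itemize}
As a by-product, the assumption in \cite{SVdB1} that $X$ has a stable point disappears, and so does the restriction on the characteristic (Remark \ref{rem:general}).

\medskip

Several ideas are borrowed. From \cite{SVdB1} we keep the device of ordering line bundles by Serre vanishing and then killing $\Ext^1$ by extensions. Such extensions, and tilting objects built from the terms of a coresolution, go back to Bongartz \cite{Bongartz} and Ringel \cite{Ringel}; see also \cite{HP,VdB1}. The use of a Koszul complex for generation is standard (cf.\ \cite[Lemma 3.2.2]{VdB1}). Passing to a modification of $X$ which maps to the quotient is in the spirit of \cite{Boutot}. The trace argument which replaces resolution of singularities is adapted from the proof that regular schemes are birational derived splinters \cite[Lemma 2.4]{DLMV}, which to our knowledge originates with Bhatt. The deduction of Proposition \ref{prop:main} from the theorem follows \cite{SVdB1}, except that we need Grothendieck duality only for schemes.

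\section{Notation and conventions}\label{sec:notation}
Below $G$ is an abelian reductive group, $M$ is its character group, written additively, and $X=\Spec A$ is a smooth affine $G$-variety. Varieties are integral. The action amounts to a grading $A=\bigoplus_{\mu\in M}A_\mu$. We put $R=A_0$ and denote the quotient map by $\gamma:X\to X\quot G=\Spec R$.

For a closed point $x\in X$ let $M_x\subset M$ be the subgroup generated by the degrees of the homogeneous functions which do not vanish at $x$. It suffices here to use functions from a fixed finite set of homogeneous generators of $A$, so only finitely many subgroups $M_x$ occur. The stabilizer of $x$ is the common kernel of the characters in $M_x$. Hence it is finite if and only if $M_x$ has finite index in $M$.

For $\chi\in M$ the semi-stable locus $X^{ss,\chi}$ is the union of the affine open sets $X_f$ with $f\in A_{n\chi}$, $n>0$. We write
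\[
U=X^{ss,\chi},\qquad \Xscr=U/G,\qquad Y=U\quot G=\Proj\bigoplus_{n\ge0}A_{n\chi},
\]
where $U/G$ is the quotient stack. There are natural maps
\[
U\xrightarrow{\ \pi\ }Y\xrightarrow{\ \theta\ }\Spec R,
\]
with $\pi$ affine and surjective and $\theta$ projective. If all points of $U$ have finite stabilizer, then the fibers of $\pi$ are the orbits and have dimension $\dim G$. Passing to a positive multiple of $\chi$ changes none of these spaces and maps. So we always assume that the $R$-algebra $\bigoplus_{n\geq 0} A_{n\chi}$ is generated by elements $f_1,\dots,f_r\in A_\chi$.

Quasi-coherent sheaves on $\Xscr$ are the same as equivariant quasi-coherent sheaves on $U$. The twist $\Fscr(\mu)$ is normalized by $\Gamma(\Xscr,\Fscr(\mu))=\Gamma(U,\Fscr)_\mu$. Thus $f_1,\dots,f_r$ are global sections which generate $\Oscr(\chi)$. The functor $\Fscr\mapsto\overline{\Fscr}:=(\pi_*\Fscr)^G$ is exact and preserves coherence, and on the charts $X_{f_i}$ one sees that
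\[
\overline{\Oscr}=\Oscr_Y,\qquad \overline{\Fscr(n\chi)}=\overline{\Fscr}\otimes\Oscr_Y(n),\qquad H^i(\Xscr,\Fscr)=H^i(Y,\overline{\Fscr}).
\]
For a vector bundle $\Escr$ on $\Xscr$ we have $\Ext^i(\Escr,\Fscr)=H^i(\Xscr,\Escr^\vee\otimes\Fscr)$. So \cite[III.5.2, III.11.2]{Hartshorne}, applied to $\theta$, give the following.
\begin{itemize}
\item[(F1)] If $\Fscr$ is coherent, then the $R$-modules $\Ext^i(\Escr,\Fscr)$ are finitely generated, and $\Ext^1(\Escr,\Fscr(n\chi))=0$ for $n\gg0$.
\item[(F2)] If the fibers of $\theta$ have dimension $\le1$, then $\Ext^i(\Escr,-)$ vanishes on quasi-coherent sheaves for $i\ge2$. In particular $\Ext^1(\Escr,-)$ is right exact.
\end{itemize}
We also use the trace of a perfect complex (see \cite[\S10.1]{HL}).
\begin{itemize}
\item[(F3)] For a perfect complex $K$ on a variety $S$, evaluation $K^\vee\otimes^L K\to\Oscr_S$ induces a map $\tr:\Ext^1_S(K,K)\to H^1(S,\Oscr_S)$. It commutes with restriction to open sets, and it is the identity if $K=\Oscr_S$.
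\end{itemize}

By $D(\Xscr)$ we mean the unbounded derived category of $\Oscr_\Xscr$-modules with quasi-coherent cohomology; see \cite{HR} for the general formalism. An object $\Vscr$ \emph{generates} $D(\Xscr)$ if $\RHom(\Vscr,\Fscr)=0$ implies $\Fscr=0$. A \emph{tilting bundle} is a vector bundle $\Tscr$ which generates $D(\Xscr)$ and satisfies $\Ext^i(\Tscr,\Tscr)=0$ for $i>0$.

Finally, let $X^{\mathbf s}\subset X$ be the set of points whose orbit is closed and whose stabilizer is trivial. The action is \emph{generic} if $X\setminus X^{\mathbf s}$ has codimension $\ge2$. A representation $W$ is \emph{generic} if the action on $X=W^\vee=\Spec\Sym(W)$ is generic, and \emph{unimodular} if $\det W$ is trivial. The \emph{nullcone} of $X=W^\vee$ is $X^u=\{x\mid 0\in\overline{Gx}\}=\gamma^{-1}(\gamma(0))$.

\section{Main result}
The following is \cite[Theorem 4.1]{SVdB1}, without the hypothesis that $X$ contains a stable point. We prove it in \S\ref{sec:proof}, which is independent of the rest of this section.

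\begin{theorem}\label{th:main}
Let an abelian reductive group $G$ act on a smooth affine variety $X$, and let $\chi$ be a character of $G$. Suppose that all points of $X^{ss,\chi}$ have finite stabilizer and that the fibers of $\theta:X^{ss,\chi}\quot G\to X\quot G$ have dimension $\le1$. Then $\Xscr=X^{ss,\chi}/G$ has a tilting bundle $\Tscr$.
\end{theorem}

\begin{remark}\label{rem:general}
The characteristic of $k$ plays no role in \S\ref{sec:proof}. So the theorem holds for diagonalizable groups over any algebraically closed field.
\end{remark}

For completeness we include the passage to NCCRs \cite[Corollaries 4.3, 4.4]{SVdB1}.

\begin{corollary}\label{cor:gldim}
In the setting of Theorem \ref{th:main} put $\Lambda=\End(\Tscr)$. Then $D(\Xscr)\cong D(\Lambda)$ and $\gldim\Lambda<\infty$. If the action is generic, then $T=\Gamma(\Xscr,\Tscr)$ is a non-zero finitely generated reflexive $R$-module and $\Lambda=\End_R(T)$.
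\end{corollary}

\begin{proof}
Since $\Xscr$ has finite cohomological dimension, $\Tscr$ is compact \cite[\S4]{HR}. A compact generator without self-extensions in non-zero degrees yields an equivalence $\RHom(\Tscr,-):D(\Xscr)\to D(\Lambda)$ \cite[Theorem 4.3]{Keller}. By (F2), for $C\in D(\Xscr)$ there are exact sequences
\[
0\to\Ext^1(\Tscr,\Hscr^{i-1}(C))\to\Ext^i(\Tscr,C)\to\Hom(\Tscr,\Hscr^i(C))\to0 .
\]
As $\Tscr$ generates, a complex $C$ which corresponds to a $\Lambda$-module therefore has $\Hscr^i(C)=0$ for $i\neq-1,0$. Every quasi-coherent sheaf on $\Xscr$ is the restriction of a graded $A$-module, and the latter has a graded projective resolution of length $\le\dim X$. So by (F2) the groups $\Ext^i$ between quasi-coherent sheaves vanish for $i>\dim X+1$. Hence $\gldim\Lambda\le\dim X+2$.

Now let the action be generic. The set $X^{\mathbf s}\subset U$ is the preimage of an open set $Y^\circ\subset\Spec R$. Over $Y^\circ$ the map $\gamma$ is a $G$-torsor and $\theta$ is an isomorphism. The complement of $Y^\circ$ has codimension $\ge2$ in each of the normal varieties $\Spec R$ and $Y$. Indeed, a divisor in the complement would generically be cut out by one function, so its preimage under the surjection $\gamma$, resp.\ $\pi$, would give a divisor in $X\setminus X^{\mathbf s}$.

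Let $\Tscr^\circ$ be the restriction of $\Tscr$ to $X^{\mathbf s}/G=Y^\circ$. As $U\setminus X^{\mathbf s}$ has codimension $\ge2$, we have $T=\Gamma(Y^\circ,\Tscr^\circ)$ and $\Lambda=\End(\Tscr^\circ)$. Thus $T$ is the reflexive extension to $\Spec R$ of the non-zero bundle $\Tscr^\circ$, and $\End_R(T)=\Lambda$.
\end{proof}

\begin{corollary}\label{cor:nccr}
If in Theorem \ref{th:main} we have $X=W^\vee$ with $W$ generic and unimodular, then $R$ is Gorenstein and $\Lambda$ is an NCCR of $R$.
\end{corollary}

\begin{proof}
Let $\Escr$ be a vector bundle on $\Xscr$ and $y\in Y$ a closed point. The local cohomology $H^i_y(Y,\overline\Escr)$ is a summand of $H^i_{\pi^{-1}(y)}(U,\Escr)$. This vanishes for $i<\dim Y$, since $\pi^{-1}(y)$ has codimension $\dim Y$ in the smooth variety $U$. So $\overline\Escr$ is maximal Cohen--Macaulay, and in particular $Y$ is Cohen--Macaulay.

By unimodularity $X$ has an invariant volume form. As $G$ acts trivially on its Lie algebra, this form induces a trivialization of $\omega_{Y^\circ}$, whence $\omega_Y\cong\Oscr_Y$. It follows that $\uRHom_Y(\overline\Escr,\omega_Y)\cong\overline{\Escr^\vee}$, because both sides are reflexive sheaves and they agree on $Y^\circ$. Let $\omega^\bullet_R$ be the dualizing complex of $R$, shifted so that $\theta^!\omega_R^\bullet=\omega_Y$. Grothendieck duality for $\theta$ now reads
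\[
\RHom_R(\mathrm{R}\Gamma(\Xscr,\Escr),\omega_R^\bullet)\cong \mathrm{R}\Gamma(\Xscr,\Escr^\vee).
\]
By genericity and Lemma \ref{lem:vanishing} below, $\mathrm{R}\Gamma(\Xscr,\Oscr)=R$. So $\Escr=\Oscr$ gives $\omega_R^\bullet\cong R$, and $R$ is Gorenstein. Next, $\Escr=\Tscr^\vee\otimes\Tscr$ gives $\Ext^i_R(\Lambda,R)=0$ for $i>0$, so $\Lambda$ is maximal Cohen--Macaulay. The remaining conditions hold by Corollary \ref{cor:gldim}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
We keep the hypotheses of the theorem, and we may assume $U\neq\emptyset$.

\begin{lemma}\label{lem:vanishing}
We have $H^1(\Xscr,\Oscr)=H^1(Y,\Oscr_Y)=0$.
\end{lemma}

\begin{proof}
Let $Z\subset X\times_{\Spec R}Y$ be the closure of the graph of $\pi$, with projections $p:Z\to X$ and $q:Z\to Y$. Then $p$ is projective, and it is an isomorphism over $U$. Since $X$ is smooth, $K=\mathrm{R}p_*\Oscr_Z$ is a perfect complex.

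Let $c\in H^1(Y,\Oscr_Y)$. Applying $\mathrm{R}p_*$ to $q^*c:\Oscr_Z\to\Oscr_Z[1]$ gives a map $\xi:K\to K[1]$, whose restriction to $U$ is $\pi^*c:\Oscr_U\to\Oscr_U[1]$. By (F3), $\pi^*c=\tr(\xi)|_U$. But $\tr(\xi)$ lies in $H^1(X,\Oscr_X)=0$, so $\pi^*c=0$. As $\pi$ is affine and $\Oscr_Y$ is a summand of $\pi_*\Oscr_U$, this forces $c=0$.
\end{proof}

Put $M'=\bigcap_{x\in U}M_x$. This is a finite intersection of subgroups of finite index, so $s=[M:M']$ is finite.

\begin{lemma}\label{lem:generator}
For any representatives $\mu_1,\dots,\mu_s$ of $M/M'$, the bundle
\[
\Vscr=\bigoplus_{u=1}^s\bigoplus_{n=0}^{r-1}\Oscr(\mu_u-n\chi)
\]
generates $D(\Xscr)$.
\end{lemma}

\begin{proof}
Suppose $\RHom(\Vscr,\Fscr)=0$. Let $j:\Xscr\to X/G$ be the inclusion and let $N$ be the total cohomology of $\mathrm{R}j_*\Fscr$. This is a graded $A$-module with $N_\nu=\Ext^*(\Oscr(-\nu),\Fscr)$, and it restricts to the total cohomology of $\Fscr$. So we must show that $N_f=0$ for $f\in\{f_1,\dots,f_r\}$.

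We are given that $N_{n\chi-\mu_u}=0$ for $0\le n<r$. Twisting the exact Koszul complex
\[
0\to\Oscr(-r\chi)\to\cdots\to\Oscr(-\chi)^{\oplus r}\to\Oscr\to0
\]
of $f_1,\dots,f_r$, we obtain the same for all $n\ge0$ by induction. Hence $N_f$ vanishes in the degrees $-\mu_1,\dots,-\mu_s$, and these meet every coset of $M'$.

Suppose $0\ne z\in N_f$ is homogeneous, of degree $\nu$. Choose an ideal $\mathfrak n\supset\operatorname{Ann}(z)$ which is maximal among the proper homogeneous ideals of $A_f$. The non-zero homogeneous elements of $A_f/\mathfrak n$ are invertible, so their degrees form a group. This group contains $M_x$ for any zero $x\in X_f$ of $\mathfrak n$, and hence it contains $M'$. So $A_fz\subset N_f$ is non-zero in every degree of the coset $\nu+M'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose representatives $\mu_1,\dots,\mu_s$ of $M/M'$, and add a large multiple of $s\chi\in M'$ to $\mu_2,\mu_3,\dots$ in turn. In this way we arrange that the line bundles $\Lscr_u=\Oscr(\mu_u)$ satisfy
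\begin{equation}\label{eq:order}
\Ext^1(\Lscr_u,\Lscr_v)=0\qquad\text{for }u\le v.
\end{equation}
Here we use (F1) for $u<v$ and Lemma \ref{lem:vanishing} for $u=v$. Let $\Vscr$ be the corresponding generator from Lemma \ref{lem:generator}.

Put $\Escr_0=\Vscr$. For $v=1,\dots,s$ choose finitely many generators of the $R$-module $\Ext^1(\Lscr_v,\Escr_{v-1})$, and let
\[
0\to\Escr_{v-1}\to\Escr_v\to\Lscr_v^{\oplus m_v}\to0
\]
be the extension which has them as components. For $u\le v$ the map
\[
\Ext^1(\Lscr_u,\Escr_{v-1})\to\Ext^1(\Lscr_u,\Escr_v)
\]
is surjective by \eqref{eq:order}, and for $u=v$ it is zero by construction. So $\Ext^1(\Lscr_u,\Escr_v)$ vanishes for $v=u$ and stays zero for $v>u$. Thus the vector bundle $\Escr=\Escr_s$ satisfies
\begin{equation}\label{eq:E}
\Ext^1(\Lscr_u,\Escr)=0\qquad\text{for all }u.
\end{equation}

We claim that
\[
\Tscr=\Escr\oplus\Escr/\Vscr
\]
is a tilting bundle. It generates $D(\Xscr)$, because $\Vscr=\ker(\Escr\to\Escr/\Vscr)$ does. It is an iterated extension of line bundles $\Lscr_u(-n\chi)$ with $n\ge0$. So it is a vector bundle, and by (F2) it remains to prove the vanishing of
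\[
\Ext^1(\Lscr_u(-n\chi),\Tscr)=\Ext^1(\Lscr_u,\Tscr(n\chi))\qquad(n\geq 0).
\]
Since $\Oscr(n\chi)$ is generated by global sections, $\Tscr(n\chi)$ is a quotient of a finite sum of copies of $\Escr$. The vanishing therefore follows from \eqref{eq:E} and the right exactness of $\Ext^1(\Lscr_u,-)$.
\end{proof}

\section{The combinatorial criterion}\label{sec:comb}
To obtain Proposition \ref{prop:main} we check the hypotheses of Theorem \ref{th:main} for $X=W^\vee$, as in \cite[\S6]{SVdB1}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Only finitely many subspaces of $M\otimes\mathbb Q$ have the form $M_x\otimes\mathbb Q$. Choose $\chi\in M$ outside those which are proper. If $x\in X^{ss,\chi}$, then $M_x$ contains a positive multiple of $\chi$. So $M_x$ has finite index, and $x$ has finite stabilizer.

The set of points of $\Spec R$ over which the fiber of $\theta$ has dimension $\ge2$ is closed, as $\theta$ is projective. It is also stable under the action induced by scalar multiplication on $X$. So if it is non-empty, then it contains $\gamma(0)$. However, the preimage of $\theta^{-1}(\gamma(0))$ under $\pi$ lies in $X^u$, and the fibers of $\pi$ have dimension $\dim G$. Hence
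\[
\dim\theta^{-1}(\gamma(0))\le\dim X^u-\dim G\le1 .
\]
Thus all fibers of $\theta$ have dimension $\le 1$, and Corollary \ref{cor:nccr} applies.
\end{proof}

\end{document}
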